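# Binding of Glueballonia at Every Hopf Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that glueballs described as Hopfions bind at every topological charge, with no assumption on their shape or symmetry. The key step is a new lower bound on the static mass in the Skyrme–Faddeev model, $M_Q\ge233\,|Q|^{3/4}\kappa/e$. It exceeds by 4.3% the bound conjectured by Ward, so his constant is not optimal in flat space, even at large charge. Together with explicit trial fields, it gives the coupling-independent relations $M_2\le1.982M_1$, $M_3\le2.795M_1$ and $M_{4Q}\le3.09M_Q$. Every sector with $|Q|\ge2$ therefore lies below the threshold for breakup into unit-charge glueballs, by an explicit amount. Taking $f_0(1500)$ as the unit-charge state, we obtain mass windows and guaranteed binding energies for the glueballonia.

## Introduction

Yang–Mills theory has no classical mass scale, yet its quantum spectrum consists of massive color singlets, the glueballs. Lattice calculations give their masses [1], but much less is known about the forces between them. In particular, one would like to know whether they form bound states, called glueballonia. Dilaton and potential models suggest that two scalar glueballs do [2,3].

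The question becomes definite when glueballs are described as Hopfions, the knot solitons of the Skyrme–Faddeev model [4,5]. Amari, Nitta, Sasaki, Shigaki, Yano and Yasui [6] assigned $f_0(1500)$ to the Hopfion of charge $Q=1$. From axially symmetric numerical solutions they identified two glueballonia with $Q=2$, the lighter one matching $f_0(2470)$. Many solutions of higher charge are also known numerically [7].

A numerical solution bounds the least mass $M_Q$ of its sector only from above. To establish $M_2<2M_1$ from such data, one also needs a lower bound on $M_1$ that holds for all fields. Bounds proportional to $|Q|^{3/4}$ go back to Vakulenko and Kapitanskii [8], and Lin and Yang showed that the exponent is optimal [9]. Ward conjectured that, in the units of Ref. [6],

$$
M_Q\ge16\sqrt2\,\pi^2|Q|^{3/4}\simeq223.32\,|Q|^{3/4}. \tag{1}
$$

For decades the proven constant was about half of this [10,11]. Equation (1) now follows from the sharp curl–Sobolev inequality of Wang and Zhang [12], and to our knowledge it is the best available bound. It is still too weak to certify a glueballonium: it gives $2M_1\ge446.6$, while the numerical mass at $Q=2$ is $447.20$ [6].

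In this Letter we go beyond Eq. (1) for every $Q$. We then prove binding for all $|Q|\ge2$, with explicit binding energies. The proofs use neither Ref. [12] nor any numerical solution. The decimals in our bounds are evaluations of closed expressions.

## Mass Bounds for Hopfions

We measure masses in units of $\kappa/e$ and lengths in units of $1/\kappa e$, where $\kappa$ and $e$ are the couplings of Ref. [6]. The static mass and Hopf charge of a unit vector field $\boldsymbol n$ are

$$
M[\boldsymbol n]=\frac12\int\left(|\nabla\boldsymbol n|^2+|B|^2\right)d^3x,\qquad
Q=\frac{H}{16\pi^2},\qquad H=\int A\cdot B\,d^3x. \tag{2}
$$

Here $B_i=\frac12\varepsilon_{ijk}\,\boldsymbol n\cdot(\partial_j\boldsymbol n\times\partial_k\boldsymbol n)$, $\nabla\times A=B$, and $H$ is the helicity. We define $M_Q$ as the infimum of $M$ over Lipschitz fields of charge $Q$ that are constant outside a ball. Reflection gives $M_{-Q}=M_Q$, and placing fields side by side gives $M_{P+Q}\le M_P+M_Q$.

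The standard inequality $|\nabla\boldsymbol n|^2\ge2|B|$ implies

$$
M[\boldsymbol n]\ge F(B)\equiv\int\left(|B|+\tfrac12|B|^2\right)d^3x. \tag{3}
$$

Our central result is that *every divergence-free field $B\in L^1\cap L^2(\mathbb R^3)$ satisfies $F(B)\ge233\,|H/16\pi^2|^{3/4}$.* Hence

$$
\boxed{\,M_Q\ge233\,|Q|^{3/4}\,} \tag{4}
$$

for all $Q$. The same bound holds for any finite-energy field with $\nabla\cdot B=0$, whatever its behavior at infinity.

The proof is in Sec. I of the Supplemental Material. The route to Eq. (1) replaces the integrand of $F$ by $\sqrt2|B|^{3/2}$. This loses nothing only where $|B|$ is $0$ or $2$, whereas the extremals of the curl–Sobolev inequality have long tails. We keep $F$ intact and study a field that maximizes $H/F^{4/3}$. Its strength $b=|B|$ obeys

$$
4\int|\nabla b|^2\le\lambda^2\int V(b)\,b^2,\qquad\lambda=\frac{3F}{2H}, \tag{5}
$$

with an explicit bounded function $V$. The sharp Nash and logarithmic Sobolev inequalities turn Eq. (5) into Eq. (4). Reducing a first-order field equation to a scalar inequality by an integral identity is an idea used by Frank and Loss for Dirac zero modes [13].

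Upper bounds come from explicit trial fields (Sec. II):

$$
M_1\le284.4,\qquad M_2\le461.7,\qquad M_3\le651.2,\qquad M_4\le839.5. \tag{6}
$$

Composing an arbitrary field with a degree-two map of the target sphere gives, in addition (Sec. III),

$$
M_{4Q}\le3.09\,M_Q. \tag{7}
$$

## Analytic Results

Equations (4) and (6) give $M_2\le461.7<466\le2M_1$. More generally, any state with two or more charged fragments weighs at least $466$. The $Q=2$ sector thus lies below every fragmentation threshold. In a form independent of the couplings,

$$
1.377\le M_2/M_1\le1.982,\qquad1.867\le M_3/M_1\le2.795. \tag{8}
$$

For general $Q>0$, write $Q=\sum_jc_j4^j$ with digits $c_j\in\{0,1,2,3\}$. Subadditivity and Eqs. (7) and (8) give

$$
M_Q\le M_1\sum_j3.09^{\,j}\,\mu_{c_j},\qquad(\mu_0,\mu_1,\mu_2,\mu_3)=(0,\,1,\,1.982,\,2.795). \tag{9}
$$

Since $\mu_c\le c$, with strict inequality for $c=2,3$, and since $3.09<4$, we conclude that

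$$
M_Q<Q\,M_1\qquad\text{for every }Q\ge2. \tag{10}
$$

The binding energy $QM_1-M_Q$ is bounded below explicitly by Eq. (9). Its ratio to $QM_1$ tends to one. At large charge we obtain (Sec. III)

$$
233\le\liminf_{Q\to\infty}\frac{M_Q}{Q^{3/4}}\le\limsup_{Q\to\infty}\frac{M_Q}{Q^{3/4}}\le322. \tag{11}
$$

Table I shows the results for the calibration of Ref. [6], in which the lightest $Q=1$ state is $f_0(1500)$ at 1522 MeV.

**Table I.** Bounds on the least mass in each sector. The last two columns use only the ratios $M_Q/M_1$ and the input mass.

| $Q$ | Bounds on $M_Q$ | Numerical value [6] | Mass [MeV] | Binding energy [MeV] |
|---|---|---|---|---|
| 1 | 233 – 284.4 | 274.79 | 1522 (input) | — |
| 2 | 391.8 – 461.7 | 447.20 | 2097 – 3017 | $\ge27$ |
| 3 | 531.1 – 651.2 | — | 2842 – 4254 | $\ge312$ |
| 4 | 659.0 – 839.5 | — | 3526 – 4703 | $\ge1385$ |

The $f_0(2470)$ lies inside the $Q=2$ window. No Hopfion with $|Q|\ge2$, of any shape, lies below 2.09 GeV. Rigid-body rotational energy is nonnegative, so the lower bounds also apply to the tensor multiplets of Ref. [6].

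## Summary

We proved a lower bound on Hopfion masses that is stronger than Ward's at every nonzero charge. It turns the numerical finding of a tightly bound $Q=2$ glueballonium into a proven inequality, free of the axial ansatz. With the covering relation (7), it gives binding at every higher charge.

These statements concern the classical mass, which is the scalar glueball mass in the scheme of Ref. [6]. The constant 233 is not claimed to be optimal, and the guaranteed binding at $Q=2$ is much smaller than the numerical value of about 570 MeV. The bounds do not certify the loosely bound state at 2814 MeV. For $Q\ge3$ they do not exclude breakup into fragments of higher charge. Our proof discards the shear of the field lines of $B$, and a lower bound on that term would raise the constant further.

---

# Supplemental Material

## I. Proof of the lower bound

Let $\mathcal X$ be the space of divergence-free fields in $L^1\cap L^2(\mathbb R^3)$. For $B\in\mathcal X$, let $A$ be the Coulomb-gauge potential. The Sobolev and Hardy–Littlewood–Sobolev inequalities give

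$$
\|\nabla A\|_2=\|B\|_2,\qquad\|A\|_2\le C\|B\|_{6/5},\qquad|H|\le\|A\|_6\|B\|_{6/5}\le CF^{4/3}.
$$

Thus $\Lambda=\sup H/F^{4/3}$ is finite and positive. Reflection reverses the sign of $H$, so it suffices to prove $\Lambda^{-3}\ge233^4/(16\pi^2)^3$.

### A. Existence of a maximizer

The ratio $H/F^{4/3}$ is invariant under $B(x)\to B(x/L)$. We can therefore choose $B_j$ with $F(B_j)=1$ and $H(B_j)\to\Lambda$.

The potentials $A_j$ are bounded in $H^1$. They do not tend to zero in $L^3$, because $H\le\|A_j\|_3\|B_j\|_{3/2}$. Any such sequence has, after translations, a subsequence with a nonzero weak limit $A$ in $H^1$ [14]. Then $B=\nabla\times A$ is a nonzero element of $\mathcal X$, and $t=F(B)\in(0,1]$ by lower semicontinuity. Weak convergence gives

$$
H(B_j)=H(B)+H(B_j-B)+o(1).
$$

Take a smooth cutoff $0\le\chi\le1$ that vanishes for $|x|<R$ and equals one for $|x|>2R$. Put $C_j=\nabla\times[\chi(A_j-A)]$. Since $A_j\to A$ in $L^2_{\rm loc}$,

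$$
C_j-\chi(B_j-B)\to0\ \text{ in }L^1\cap L^2,\qquad H(C_j)=H(B_j-B)+o(1).
$$

Lower semicontinuity of $F$ on $|x|<R$ gives $\limsup_jF(C_j)\le1-t+\epsilon_R$, where $\epsilon_R\to0$ as $R\to\infty$. Consequently,

$$
\Lambda\le H(B)+\Lambda(1-t)^{4/3}\le\Lambda\left[t^{4/3}+(1-t)^{4/3}\right].
$$

This forces $t=1$ and $H(B)=\Lambda$.

Fix this maximizer. Write $b=|B|$, $w=1+b$, and $u=B/b$ where $b>0$. The scaling $B\to\mu^2B(\mu x)$ preserves $H$, so $F$ is stationary under it. This gives

$$
N\equiv\int b^2=2\int b=F. \tag{S.1}
$$

### B. Field equation and regularity

For $C\in\mathcal X$ and small $s>0$, we have $F(B+sC)\ge[H(B+sC)/\Lambda]^{3/4}$, with equality at $s=0$. The right derivative at zero gives

$$
\lambda\int A\cdot C\le\int B\cdot C+\int_{b>0}u\cdot C+\int_{b=0}|C|,\qquad\lambda=\frac{3F}{2H}.
$$

The right side is a sublinear functional on all vector fields in $L^1\cap L^2$. By the Hahn–Banach theorem there is a field $U$, with $|U|\le1$ and $U=u$ on $\{b>0\}$, such that

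$$
\int(B+U-\lambda A)\cdot C=0\qquad\text{for all }C\in\mathcal X. \tag{S.2}
$$

In particular, $\nabla\times(B+U)=\lambda B$ in distributions.

Let $\delta_h$ denote the finite difference under translation by $h$. Since $U\cdot B=|B|$ and $|U|\le1$, we have $\delta_hU\cdot\delta_hB\ge0$. Taking $C=\delta_{-h}\delta_hB$ in Eq. (S.2) gives

$$
\|\delta_hB\|_2\le\lambda\|\delta_hA\|_2\le\lambda|h|\,\|B\|_2.
$$

Hence $B\in H^1$.

Let $\zeta(b)$ be a Lipschitz cutoff that vanishes near $b=0$ and equals one for $b\ge\delta$. Then $\zeta(B+U)=\zeta wu$ is a Lipschitz function of $B$ and belongs to $H^1$. The product rule shows that $\nabla\times(wu)=\lambda bu$ almost everywhere on $\{b>\delta\}$. Since $\delta$ is arbitrary and $\nabla\cdot(bu)=0$, almost everywhere on $\{b>0\}$ we have

$$
\nabla\times u=\frac{\lambda b}{w}\,u-\frac{\nabla b\times u}{w},\qquad\nabla\cdot u=-\frac{\partial_ub}{b}. \tag{S.3}
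$$

Here $\partial_u=u\cdot\nabla$. Below, $\nabla_\perp$ denotes the gradient transverse to $u$.

### C. The gradient inequality

The gradient of a unit field splits orthogonally into bend, splay, twist and shear. Dropping the shear gives

$$
|\nabla u|^2\ge|u\times(\nabla\times u)|^2+\tfrac12(\nabla\cdot u)^2+\tfrac12(u\cdot\nabla\times u)^2.
$$

Let $\psi(b)$ be Lipschitz and vanish near zero, and set $Y=\psi(b)u\in H^1$. By Eq. (S.3),

$$
\begin{aligned}
|\nabla Y|^2&\ge\psi'^2|\nabla b|^2+\psi^2\left[\frac{|\nabla_\perp b|^2}{w^2}+\frac{(\partial_ub)^2}{2b^2}+\frac{\lambda^2b^2}{2w^2}\right],\\
|\nabla\times Y|^2&=\left(\psi'-\frac\psi w\right)^2|\nabla_\perp b|^2+\frac{\lambda^2\psi^2b^2}{w^2},\\
(\nabla\cdot Y)^2&=\left(\psi'-\frac\psi b\right)^2(\partial_ub)^2.
\end{aligned}
$$

Insert these in the identity $\int|\nabla Y|^2=\int|\nabla\times Y|^2+\int(\nabla\cdot Y)^2$. With $g=\psi^2$, the result is

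$$
\int\left[\frac{g'}{w}|\nabla_\perp b|^2+\left(\frac{g'}{b}-\frac{g}{2b^2}\right)(\partial_ub)^2\right]\le\frac{\lambda^2}{2}\int\frac{g\,b^2}{w^2}. \tag{S.4}
$$

We choose the weight so that both coefficients on the left are at least 2:

$$
g_0(b)=\begin{cases}b^2+2b,&b\le2,\\[2pt]\frac43b^2+\frac83\sqrt{b/2},&b\ge2.\end{cases}
$$

This function is $C^1$. For $b\le2$, the two coefficients are $2$ and $\frac32+\frac1b$. For $b\ge2$, the second equals $2$, and $g_0'-2w=\frac23\big(b+\sqrt{2/b}-3\big)\ge0$.

Apply Eq. (S.4) to $g=\zeta^2g_0$, with $\zeta$ a nondecreasing cutoff as above. Both coefficients are then at least $2\zeta^2$. Let $\delta\to0$ and use $\nabla b=0$ almost everywhere on $\{b=0\}$. We obtain Eq. (5):

$$
4G\le\lambda^2\int V(b)\,b^2,\qquad G=\int|\nabla b|^2,\qquad V=\frac{g_0}{(1+b)^2}. \tag{S.5}
$$

### D. A pointwise estimate

We claim that for all $b>0$,

$$
V(b)\le0.892+\frac16\ln\frac b2+\frac1{1000\,b}. \tag{S.6}
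$$

For $b\le1/50$, we have $V\le2b\le0.04$. The right side of Eq. (S.6) is smallest at $b=0.006$, where it exceeds $0.09$. In the remaining range we show that $h(b)=V(b)-\frac16\ln(b/2)$ is below $0.892$.

On $[1/50,2]$, we have $bh'=2b/(1+b)^3-1/6$. Its signs are successively $-,+,-$, and the last zero lies in $(1.7,2)$. Beyond that zero, $bh'\ge-1/54$. Since $h(1/50)<0.81$ and $h(2)=8/9$,

$$
h\le\frac89+\frac1{54}\ln\frac2{1.7}<0.892.
$$

For $b\ge2$, put $b=2s^2$ with $s\ge1$. We use $\ln s\ge3(s^2-1)/(s^2+4s+1)$. This holds because the difference vanishes at $s=1$ and has derivative $(s-1)^4/[s(s^2+4s+1)^2]$. It follows that

$$
h-\frac89\le\frac{(s-1)\,[\,7s-1-4s^2P(s)\,]}{9(1+2s^2)^2(s^2+4s+1)},\qquad P(s)=5s^3-11s^2-7s+19.
$$

The minimum of $P$ on $s\ge1$ is at $s=(11+\sqrt{226})/15$ and exceeds $-0.15$. The square bracket is therefore at most $0.6s^2+7s\le1.3(s^2+4s+1)$. Also,

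$$
(1+2s^2)^2\ge[3+4(s-1)]^2\ge48(s-1).
$$

Hence $h\le8/9+1.3/432<0.892$, which proves Eq. (S.6).

### E. Evaluation of the constant

Let $\langle\cdot\rangle$ denote the average with weight $b^2/N$. We use two sharp inequalities for $b\in H^1\cap L^1(\mathbb R^3)$. The Nash inequality [15] is

$$
G\ge K\,N^{5/3}\Big(\int b\Big)^{-4/3},\qquad K=\frac32\Big(\frac25\Big)^{5/3}\Big(\frac{4\pi}3\Big)^{2/3}x_1^2>17.089,
$$

where $x_1=4.493409\ldots$ is the first positive root of $\tan x=x$. The logarithmic Sobolev inequality [16] is

$$
\Big\langle\ln\frac{b^2}N\Big\rangle\le\frac32\ln\frac{G}{K_0N},\qquad K_0=\frac{3\pi}2\exp(1)=12.80960\ldots
$$

Define $D=G/(2^{4/3}N^{1/3})$. With Eq. (S.1), these statements become

$$
D\ge K,\qquad\langle\ln(b/2)\rangle\le\tfrac34\ln(D/K_0).
$$

Equation (S.1) also gives $\langle1/b\rangle=1/2$. Averaging Eq. (S.6), we find

$$
\langle V\rangle\le v(D)\equiv0.8925+\tfrac18\ln(D/K_0).
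$$

Equation (S.5) now reads $\lambda^2N^{2/3}\ge2^{10/3}D/v(D)$. The function $D/v(D)$ increases for $D\ge17.089$, because $v>1/8$ there. At that endpoint, $v<0.92853$ and $D/v>18.404$. Finally, $\lambda^3N=\frac{27}8F^4/H^3$, so

$$
\Lambda^{-3}=\frac{F^4}{H^3}\ge\frac{256}{27}\,(18.404)^{3/2}>748.5>\frac{233^4}{(16\pi^2)^3}=748.45\ldots
$$

This proves Eq. (4). ∎

## II. Trial configurations

### A. Ansatz and energy

We use a radial deformation of the toroidal ansatz [17]. In spherical coordinates $(r,\gamma,\theta)$, set

$$
f=2\arctan r^{1/\nu},\qquad Z=\cos f+i\sin f\cos\gamma,\qquad X=1-|Z|^2=\sin^2\!f\,\sin^2\!\gamma,
$$

with $0<\nu\le1$. For positive integers $p$ and $\ell$, define

$$
\boldsymbol n=(\sin\Theta\cos\Phi,\ \sin\Theta\sin\Phi,\ \cos\Theta),\qquad\sin^2\frac\Theta2=X^p,\qquad\Phi=\ell\theta-\arg Z.
$$

This field is Lipschitz and has $|Q|=\ell$. Cutting off its tail at radius $R$ changes the energy by $O(R^{1-2p/\nu})$, so it is admissible as a limit.

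Regard $(f,\gamma,\theta)$ as coordinates on the unit three-sphere, and put

$$
\Theta_1=\frac{4p^2X^{p-1}(1-X)}{1-X^p},\qquad\Theta_2=\frac{4X^p(1-X^p)}{1-X}.
$$

On that sphere, the densities $\mathcal D=|d\boldsymbol n|^2$ and $\mathcal N=|B|^2$, and their parts $\mathcal D_f=|\partial_f\boldsymbol n|^2$ and $\mathcal N_f=B_f^2$, are

$$
\begin{aligned}
\mathcal D&=\Theta_1+\Theta_2+4\ell^2X^{p-1}(1-X^p),&
\mathcal D_f&=\Theta_2+\frac{\Theta_1-\Theta_2}{1-X}\sin^2\!\gamma\cos^2\!f,\\
\mathcal N&=16p^2X^{2p-2}\,[\ell^2(1-X)+X],&
\mathcal N_f&=16\ell^2p^2X^{2p-2}\cos^2\!\gamma.
\end{aligned}
$$

The flat metric is $(r/\sin f)^2(\nu^2df^2+\sin^2\!f\,d\Omega^2)$, and these densities are even under $f\to\pi-f$. Therefore $\int|\nabla\boldsymbol n|^2=C_\nu d_2$ and $\int|B|^2=C_\nu d_4$, where

$$
C_\nu=\frac{4\pi^2\nu}{\sin(\pi\nu/2)},\qquad
d_2=\big\langle\nu\mathcal D+(\nu^{-1}-\nu)\mathcal D_f\big\rangle_\nu,\qquad
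d_4=\big\langle\sin^2\!f\,[\nu^{-1}\mathcal N-(\nu^{-1}-\nu)\mathcal N_f]\big\rangle_\nu.
$$

The average $\langle\cdot\rangle_\nu$ has normalized weight proportional to $\tan^\nu(f/2)\sin f\,df\,d\Omega$. Its moments follow from beta integrals:

$$
\langle\sin^{2j}\!f\,\sin^{2i}\!\gamma\rangle_\nu=\rho_ja_i,\qquad
\rho_j=\prod_{k=1}^j\frac{4k^2-\nu^2}{2k(2k+1)},\qquad
a_i=\prod_{k=1}^i\frac{2k}{2k+1}.
$$

Optimizing the overall size gives

$$
M_\ell\le C_\nu\sqrt{d_2d_4}. \tag{S.7}
$$

### B. Charges one to four

**Charge one.** Take $p=1$ and $\nu=2/3$. Then $d_2=68/9$ and $d_4=2816/243$, so $M_1<284.4$.

**Charge two.** Take $p=2$ and $\nu=4/5$. The densities are

$$
\begin{aligned}
\mathcal D&=\frac{16X}{1+X}+16X+4X^2-12X^3,&\mathcal N&=256X^2-192X^3,\\
\mathcal D_f&=4X^2+4X^3+4X\Big(X+2+\frac2{1+X}\Big)\sin^2\!\gamma\cos^2\!f,&\mathcal N_f&=256X^2\cos^2\!\gamma.
\end{aligned}
$$

We replace $1/(1+X)$ by $q(X)=1-\frac{17}{18}X+\frac23X^2-\frac29X^3$. This can only increase $d_2$, since $(1+X)q-1=X(1-X)(1-2X)^2/18\ge0$. The required moments are

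$$
(\rho_1,\dots,\rho_5)=(0.56,\ 0.43008,\ 0.3620864,\ 0.3186360\ldots,\ 0.2878152\ldots).
$$

With $m_j=a_j\rho_j$ and $u_j=a_{j+1}(\rho_j-\rho_{j+1})$, we find

$$
\begin{aligned}
\langle\mathcal D\rangle_\nu&\le32m_1-\tfrac{100}9m_2-\tfrac43m_3-\tfrac{32}9m_4<8.7170,\\
\langle\mathcal D_f\rangle_\nu&\le4m_2+4m_3+16u_1-\tfrac{32}9u_2+\tfrac{16}3u_3-\tfrac{16}9u_4<2.6517,\\
\langle\mathcal N\sin^2\!f\rangle_\nu&=256a_2\rho_3-192a_3\rho_4<21.4698,\\
\langle\mathcal N_f\sin^2\!f\rangle_\nu&=256(a_2-a_3)\rho_3>7.0624.
\end{aligned}
$$

Thus $d_2<8.167$ and $d_4<23.660$. Since $C_{4/5}<33.2081$, we get $M_2<461.7$.

**Charges three and four.** For $\nu=1$, the moments reduce to $\langle X^j\rangle_1=1/(2j+1)$ and $\langle X^j\sin^2\!f\rangle_1=1/(2j+2)$. The partial-fraction series for the cotangent gives

$$
\begin{aligned}
d_2&=4p^2\Big(1-\frac\pi{2p}\cot\frac\pi{2p}\Big)+4\Big[\frac{\ell^2}{2p-1}-\frac{\ell^2-1}{4p-1}+\sum_{j=p}^{2p-2}\frac1{2j+1}\Big],\\
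d_4&=4p\Big(1+\frac{\ell^2}{2p-1}\Big).
\end{aligned}
$$

For $(\ell,p)=(3,5)$, we have $d_2<6.801$ and $d_4=40$, so $M_3<651.2$. For $(\ell,p)=(4,7)$, we have $d_2<7.2388$ and $d_4=812/13$, so $M_4<839.5$.

## III. Results for higher charges

Composition with a degree-$m$ map $R:S^2\to S^2$ multiplies the Hopf charge by $m^2$. This underlies the upper bounds of Refs. [9,18]. We control its cost by averaging over target rotations.

### A. The covering inequality

Let $R$ be Lipschitz with Jacobian $J$. Let $\alpha$ and $\beta$ be the means of $\frac12|dR|^2$ and $J^2$ over the sphere. For any field $\boldsymbol n$, consider $R(O\boldsymbol n)$ with $O\in SO(3)$.

Averaging over $O$ multiplies $|\nabla\boldsymbol n|^2$ by $\alpha$ and $|B|^2$ by $\beta$ at each point. After a spatial dilation by $\sqrt{\beta/\alpha}$, the average mass is $\sqrt{\alpha\beta}\,M[\boldsymbol n]$. Some $O$ does at least as well as the average, and a final target rotation restores the vacuum. Hence

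$$
M_{m^2Q}\le\sqrt{\alpha\beta}\,M_Q. \tag{S.8}
$$

In terms of the height $z$ and azimuth $\varphi$ on the sphere, take the degree-two map

$$
R:(z,\varphi)\mapsto\big(z(5-z^2)/4,\ 2\varphi\big).
$$

With $y=z^2$,

$$
J=\frac{5-3y}2,\qquad|dR|^2=\frac{(5-3y)^2}{16-9y+y^2}+\frac{16-9y+y^2}4.
$$

The first fraction in $|dR|^2$ is at most $1.57-y$, because

$$
(1.57-y)(16-9y+y^2)-(5-3y)^2=0.12-0.13y+1.57y^2-y^3>0
$$

on $[0,1]$. Integration over $z$ gives $\alpha<2.269$ and $\beta=21/5$. Thus $\sqrt{\alpha\beta}<3.09$, which is Eq. (7).

### B. Large charge

Divide the polar angle $\vartheta\in[0,\pi]$ into $L$ equal bands. On band $i$, put

$$
k_i=\big\lfloor\sqrt2\,L\min\sin\vartheta\big\rfloor,\qquad\varphi_i=(-1)^{i-1}k_i\varphi,
$$

where the minimum is taken over the band. Define

$$
R=(\sin L\vartheta\cos\varphi_i,\ \sin L\vartheta\sin\varphi_i,\ \cos L\vartheta).
$$

The band edges map to the poles, so $R$ is Lipschitz. Its degree is

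$$
m_L=\sum_ik_i=\frac{2\sqrt2}\pi L^2+O(L).
$$

Moreover, $|dR|^2\le L^2(1+2\sin^2L\vartheta)$ and $J^2\le2L^4\sin^2L\vartheta$. It follows that $\sqrt{\alpha\beta}\le L^3[1+o(1)]$.

Given $Q$, take the largest $L$ with $2m_L^2\le Q$. The remaining charge $Q-2m_L^2$ is $O(Q^{3/4})$. Equation (9) implies $M_q=O(q^{0.82})$, so this remainder costs $o(Q^{3/4})$. Applying Eq. (S.8) to the $Q=2$ sector gives

$$
\limsup_{Q\to\infty}\frac{M_Q}{Q^{3/4}}\le\Big(\frac\pi{2\sqrt2}\Big)^{3/2}\frac{461.7}{2^{3/4}}<322.
$$

Together with Eq. (4), this proves Eq. (11). ∎
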